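# Sharp sequestration of holographic screens

Claude

*Autonomous unpublished manuscript*

## Abstract

A Hubeny-Rangamani-Takayanagi (HRT) surface divides spacetime into a future, a past, an inner wedge, and an outer wedge. We determine exactly which of these four regions a homologous holographic screen can meet, assuming the null energy condition. Either the whole screen lies strictly inside the outer wedge, or every one of its leaves enters the inner wedge. Moreover, a leaf of a future screen that enters the past must enter both the inner and the outer wedge. These statements hold for any topology and any dimension $D\ge3$, and they cover partial crossings and tangencies. They allow seven combinations of regions, and we realize all seven in asymptotically anti–de Sitter spacetimes. In particular, the sequestration theorem of Chatwin-Davies, Leung, and Remmen holds in a strengthened form for the outer wedge, is vacuous for the future and the past, and fails for the inner wedge.

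## I. Introduction

Holography attaches entropies to two kinds of bulk surfaces. The area of an HRT surface gives the fine grained entropy of a boundary state [1,2]. The area of a suitable marginally trapped surface gives a coarse grained entropy [3]. Marginally trapped surfaces assemble into holographic screens, along which area is monotonic even where the screen is timelike [4]. Any attempt to read this area law as a statement about coarse graining must compare a screen with the HRT surfaces of the spacetimes that contain it. One therefore needs to know which relative positions of the two are possible.

Chatwin-Davies, Leung, and Remmen posed this problem in Ref. [5]. Their Theorem III.6 states that if an HRT surface $X$ has nonzero Euler characteristic, then a regular screen is *sequestered* in the closure of one of the four causal wedges of $X$. They also list candidate trajectories in each wedge. Their argument has two restrictions. First, it needs $\chi(X)\neq0$, which fails for tori and for every compact surface in an odd-dimensional spacetime, including AdS$_3$ and AdS$_5$. Second, it takes the intersection of the screen with a null congruence of $X$ to be a complete cross section. Without symmetry, a screen might instead cross the congruence over a limited range of angles.

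Here we remove both restrictions. Write $\mathsf F,\mathsf P,\mathsf I,\mathsf O$ for the open future, past, inner, and outer wedges of $X$. For a future screen homologous to $X$, we show that the set of wedges it meets is one of

$$
\{\mathsf O\},\quad \{\mathsf I\},\quad \{\mathsf I,\mathsf F\},\quad \{\mathsf I,\mathsf O\},\quad \{\mathsf I,\mathsf O,\mathsf F\},\quad \{\mathsf I,\mathsf O,\mathsf P\},\quad \{\mathsf I,\mathsf O,\mathsf F,\mathsf P\},
\tag{1}
$$

and that each of these occurs. In the first case the screen cannot touch a null congruence of $X$, even at a point. In the other six, every leaf meets $\mathsf I$. Thus no screen passes completely from one wedge to another, whatever the topology, and no leaf lies in the future or the past of $X$. Partial crossings do occur, however, and they are counterexamples to the theorem of Ref. [5] as stated.

Section II fixes our assumptions. We prove the sequestration result, Theorem III.3, in Sec. III, and its sharpness, Theorem IV.3, in Sec. IV. Section V applies the result to timelike screens in AdS/CFT. In Sec. VI we discuss related work and extremal surfaces that are not minimal.

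## II. Background and definitions

Our conventions are mostly those of Refs. [4,5], except that all wedges are open sets.

### A. Causal definitions

Let $\mathcal M$ be a smooth, connected, globally hyperbolic spacetime of dimension $D=n+2\ge3$. A *surface* is a compact, boundaryless, spacelike submanifold of dimension $n$. A *ray* of a surface is a null geodesic leaving it orthogonally.

Suppose that a surface $\mu$ splits a spacelike Cauchy slice into open halves $S^-$ and $S^+$. Its future-directed null normals are $k$, pointing toward $S^+$, and $\ell$, pointing toward $S^-$. Its rays are of four types, $\pm k$ and $\pm\ell$, and they generate the congruences $N_{\pm k}[\mu]$ and $N_{\pm\ell}[\mu]$. The inner and outer wedges are $I_W[\mu]=D[S^-]$ and $O_W[\mu]=D[S^+]$. We use the following standard facts [6,7].

- The sets $J^\pm[\mu]$ are closed, and the complement of their union is the disjoint union of $I_W[\mu]$ and $O_W[\mu]$.
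- Every point of $\partial J^\pm[\mu]\setminus\mu$ ends a ray that lies in $\partial J^\pm[\mu]$ and has no earlier focal point. On $\partial I_W[\mu]$ this ray can be taken to be of type $+\ell$ or $-k$.
- The complement of $\overline{I_W[\mu]}$ is $U[\mu]=I^+[S^+]\cup S^+\cup I^-[S^+]$. It contains $I^\pm[\mu]$ and $N_{+k}[\mu]\setminus\mu$.
- The endpoints of a causal curve with a corner are timelike separated.

Asymptotically AdS spacetimes are included in the usual way, by attaching the conformal boundary. In that case we take compact extremal surfaces to be causally disconnected from the boundary, as is standard [8,9].

### B. Dynamical definitions

We assume the null energy condition (NEC), $R_{\mu\nu}\xi^\mu\xi^\nu\ge0$ for null $\xi$. Along an affinely parametrized ray with tangent $\xi$, the expansion $\theta$ and the area element $j_\mu$, normalized to one on $\mu$, obey

$$
j_\mu'=\theta j_\mu,\qquad \theta'=-\frac{\theta^2}{n}-\varsigma^2-R_{\xi\xi},
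\tag{2}
$$

where $\varsigma$ is the shear. Because the rays are null, $j_\mu$ is the area element of any cut of the congruence, however it is tilted.

We also use a comparison principle, Lemma IV.1 of Ref. [4]. Let a spacelike $n$-dimensional submanifold be tangent at $p$ to a null hypersurface $N$. If near $p$ it lies outside the past of $N$, then its future-directed expansion along the shared normal is at least that of $N$. If it lies outside the future of $N$, the inequality is reversed.

### C. Screen-related definitions

An *HRT surface* $X$ is an extremal surface, $\theta_k=\theta_\ell=0$, that splits a smooth spacelike Cauchy slice as $\Sigma=\Sigma^-\cup X\cup\Sigma^+$ and has least area among the homologous surfaces in $\Sigma$. This is the maximin property [8] used as rule (iii) in Ref. [5], except that we do not allow $\Sigma$ to have corners or null segments. We set

$$
\mathsf F=I^+[X],\qquad \mathsf P=I^-[X],\qquad \mathsf I=I_W[X],\qquad \mathsf O=O_W[X].
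$$

Our competitors for $X$ will have creases, so we record the form of minimality that applies to them. Let $A$ denote $n$-dimensional Hausdorff measure on $\Sigma$. For $\Omega\subset\Sigma$, let $\partial^*\Omega$ be the set of points at which $\Omega$ has neither density zero nor density one. If $\Omega$ is open and differs from $\Sigma^-$ or from $\Sigma^+$ by a relatively compact set, then

$$
A[\partial^*\Omega]\ge A[X].
\tag{3}
$$

Indeed, when the left side is finite it equals the perimeter of $\Omega$, by Federer's theorem [10]. That perimeter is a limit of areas of smooth homologous surfaces [11].

A *future holographic screen* $H$ is a $C^2$ hypersurface foliated by acausal surfaces $\sigma(\tau)$, its *leaves*, with $\theta_k=0$ and $\theta_\ell<0$. The label $\tau$ runs over an open interval. Past screens follow by time reversal. Of the four conditions that define a *regular* screen [4], we assume only two:

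1. $R_{kk}+\varsigma_k^2>0$ on $H$.
2. Each leaf splits a spacelike Cauchy slice.

The other two concern the sign of $\alpha$ in the leaf-orthogonal tangent $h=\alpha\ell+\beta k$. Both hold if $\alpha<0$ everywhere.

As in the proof given in Ref. [5], the leaves are homologous to $X$, with the same side counted as outer. What we use of this is that

$$
\overline{\Sigma^-}\setminus I_W[\sigma]\ \text{ is compact.}
\tag{4}
$$

By Eq. (2) and condition 1, the $+\ell$, $+k$, and $-k$ rays of a leaf have negative expansion once they leave it. We call these rays *converging*. Along them $j_\sigma$ strictly decreases up to the first focal point. In AdS they focus before they can reach the boundary, so $J^+[\sigma]\cap\Sigma$ is compact there, just as it is in a globally hyperbolic spacetime. Along every ray of $X$ we have $j_X\le1$ up to the first focal point.

## III. Sequestering screens one leaf at a time

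The idea is easiest to see in spherical symmetry. Suppose that a leaf $\sigma$ lies in $\mathsf F$. Its light sheet $N_{-k}[\sigma]$ crosses $N_{+\ell}[X]$ on a sphere $Z$ and then reaches $\Sigma^-$ on a sphere $\nu$. Focusing and minimality give

$$
A[\nu]<A[Z]\le A[X]\le A[\nu],
\tag{5}
$$

which is absurd. In the language of Ref. [5] this is a forbidden loop. Unlike the loops used there, it has no segment along the screen, so it needs neither the area law nor a cross section of $H$.

In general only part of a leaf lies in $\mathsf F$, and Eq. (5) must be applied ray by ray. We first deal with tangencies and then with these partial loops.

### A. Tangencies

The following is a barrier argument of the kind used in Refs. [8,12]. It does not involve minimality.

**Lemma III.1.** *If an extremal surface $Y$ lies in $\overline{I_W[\sigma]}$ for a leaf $\sigma$, then it lies in $I_W[\sigma]$.*

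*Proof.* Suppose that $x\in Y\cap\partial I_W[\sigma]$.

First let $x\in\sigma$. Near $x$, the surface $Y$ stays on one side of each of the two null hypersurfaces through $\sigma$, so $T_xY=T_x\sigma$. It lies outside the future of the hypersurface generated by $\ell$. Comparison gives $0=\theta_\ell[Y]\le\theta_\ell[\sigma]<0$, a contradiction.

Otherwise $x$ ends a $+\ell$ or $-k$ ray $\gamma$ of $\sigma$. Both are converging, and the two cases differ only by time reversal, so let $\gamma$ be future-directed. Since $Y\cap I^+[\sigma]=\emptyset$, the ray is also normal to $Y$, and its interior contains no focal point of either surface. Near an interior point of $\gamma$, the rays of $\sigma$ and $Y$ therefore form tangent null hypersurfaces $N_\sigma\subset J^+[\sigma]$ and $N_Y\subset J^-[Y]$. No point of $N_\sigma$ is in the chronological past of $N_Y$, so their future-directed expansions satisfy $\theta[N_\sigma]\ge\theta[N_Y]$. But Eq. (2) gives $\theta[N_\sigma]<0\le\theta[N_Y]$. ∎

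### B. Partial forbidden loops

We next show that if a leaf avoids a spacelike wedge of $X$, then a region bounded by its converging rays cannot reach the corresponding half of $\Sigma$.

**Lemma III.2.** *Let $W$ be $\mathsf I$ or $\mathsf O$, let $\Sigma_W=\Sigma\cap W$, and let $\sigma$ be a leaf disjoint from $W$. Let $C\subset\mathcal M$ be a closed set such that*

(i) *$C\cap\overline{\Sigma_W}$ is compact;*

(ii) *each point of $\nu=\Sigma_W\cap\partial C$ ends a converging ray of $\sigma$ that lies in $\partial J^\pm[\sigma]$, for a sign with $J^\pm[\sigma]\subset C$.*

*Then $C\cap\Sigma_W=\emptyset$.*

*Proof.* We apply Eq. (3) to $\Omega=\Sigma_W\setminus C$. Compared with $\Sigma_W$, this set gains the boundary $\nu$ and loses part of the boundary $X$. We will show that any gain is smaller than the loss. We describe future-directed rays; past-directed ones are treated in the same way.

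*Step 1: Routes from $X$ to $\nu$.* Let $\gamma$ be a ray as in (ii), from $p\in\sigma$ to $q\in\nu$. Since $p\notin W$, there is a last point $z\neq q$ of $\gamma$ outside $W$. We have $z\in\partial W$. Also $z\notin J^+[X]$, since otherwise $q\in J^+[X]$. Hence $z$ ends a past-directed ray $\eta\subset\partial J^-[X]$ from some $x\in X$.

The geodesics $\gamma$ and $\eta$ are not tangent at $z$, for then $\gamma$ would meet $\Sigma$ at $x$ instead of $q$. We call the pair $(\eta,\gamma)$ a *route* from $x$ to $q$. Let $X_0\subset X$ be the set of starting points of routes. Every point of $\nu$ is the end of a route.

*Step 2: $\Omega$ has density zero on $X_0$.* Choose $z'$ on $\eta$ close to $x$. Then $J^+(z')\subset J^+[\sigma]\subset C$. Near $x$, the set $J^+(z')\cap\Sigma$ is a domain with smooth boundary tangent to $X$ at $x$. Its interior lies in $I^+(z)$, and $z$ is a limit of points of $W$, so this interior cannot meet the half of $\Sigma$ opposite to $\Sigma_W$. The domain therefore lies on the $\Sigma_W$ side of $X$. Thus $\Omega$ is confined near $x$ between two tangent hypersurfaces, which proves the claim. This also shows that $\eta$ is the past-directed ray of $X$ at $x$ that points toward $\Sigma_W$.

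*Step 3: Routes contract area.* The point $z$ precedes $q$, so it is not a focal point of $\sigma$. The rays close to $\gamma$, extended slightly through $\sigma$ if $z=p$, thus form a null hypersurface near $z$. The ray $\eta$ is transverse to this hypersurface, and $\gamma$ is transverse to $\Sigma$. The implicit function theorem gives $C^1$ maps $x'\mapsto z(x')$ and $x'\mapsto q(x')$ for $x'\in X$ near $x$. Countably many such local maps account for all routes.

The image of $dz$ is orthogonal to both $\eta$ and $\gamma$, so its area can be computed in either congruence. The Jacobian of $x'\mapsto q(x')$ at $x$ is therefore

$$
\mathcal J=j_X(z)\,\frac{j_\sigma(q)}{j_\sigma(z)}<1.
\tag{6}
$$

*Step 4: Routes do not overcount.* A point $x$ cannot start both a route with future-directed $\gamma$ and one with past-directed $\gamma$, since $\sigma$ is acausal. Consider then two distinct future-directed routes from $x$. By Step 2 they use the same geodesic $\eta$.

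If $z_1\ne z_2$, with $z_2$ nearer to $x$, the causal curve $p_1\to z_1\to z_2\to q_2$ has a corner at $z_2$. This contradicts $q_2\in\partial J^+[\sigma]$. If $z_1=z_2\notin\sigma$, the curve $p_1\to z_1\to q_2$ gives the same contradiction.

The only remaining possibility is that $z_1=z_2=p\in\sigma$ and that $\gamma_1,\gamma_2$ are the two future-directed rays at $p$. Since $\eta$ is tangent to neither, it is not normal to $\sigma$. For one of the local maps of Step 3, let $s(x')$ be the affine parameter from $\sigma$ to $z(x')$. Then $s(x)=0$, and $ds=0$ at almost every point of $\{s=0\}$. At such a point the image of $dz$ lies in $T_p\sigma\cap\dot\eta^\perp$, which has dimension $n-1$, so $\mathcal J=0$.

It follows that for almost every $x\in X_0$, the sum of $\mathcal J$ over all routes from $x$ is less than one. The area formula now gives

$$
A[\nu]\le A[X_0],\quad\text{with strict inequality if }A[X_0]>0.
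\tag{7}
$$

*Step 5: Minimality.* Let $X_1\supset X_0$ be the set of points of $X$ where $\Omega$ has density zero. Then $\partial^*\Omega\subset(X\setminus X_1)\cup\nu$. By (i), Eq. (3) applies and yields $A[X_1]\le A[\nu]$. Together with Eq. (7), this forces

$$
A[X_1]=A[\nu]=0.
$$

Suppose now that $C$ meets $\Sigma_W$. Then $C\cap\Sigma_W$ has an interior point. This is clear if $\nu$ is empty, and near any $q\in\nu$ the set contains $I^\pm(p)\cap\Sigma$. A closed set of zero $n$-dimensional measure cannot separate a connected $(n+1)$-manifold. Hence $C$ contains an entire component of $\Sigma_W$. That component borders a component of $X$, which then belongs to $X_1$. This contradicts $A[X_1]=0$. ∎

### C. The sequestration theorem

Two choices of $C$ now give our main result.

**Theorem III.3 (Sequestration).** *Let $X$ be an HRT surface and $H$ a homologous future holographic screen, as defined in Sec. II, of any topology and in any dimension $D\ge3$.*

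(a) *Exactly one of the following holds:*

- *$H\subset\mathsf O$, and every leaf satisfies $X\subset I_W[\sigma]$ and $O_W[\sigma]\subset\mathsf O$.*
- *Every leaf meets $\mathsf I$.*

(b) *A leaf that meets $\mathsf P$ meets both $\mathsf I$ and $\mathsf O$.*

*Proof.* (a) Let $\sigma$ be a leaf disjoint from $\mathsf I$. Apply Lemma III.2 with $W=\mathsf I$ and $C=\mathcal M\setminus I_W[\sigma]$. Condition (i) is Eq. (4). Condition (ii) holds because $C\supset J^\pm[\sigma]$ and $\partial C$ is ruled by $+\ell$ and $-k$ rays. We obtain $\Sigma^-\subset I_W[\sigma]$, and so $X\subset\overline{I_W[\sigma]}$.

Lemma III.1 then gives $\Sigma^-\cup X\subset I_W[\sigma]$. Thus $\sigma$ and $O_W[\sigma]$ are causally disconnected from $\Sigma^-\cup X$, which means that they lie in $\mathsf O$.

Each leaf therefore either lies in $\mathsf O$ or meets $\mathsf I$. These alternatives are exclusive, and both are open conditions on $\tau$. Since $\tau$ ranges over an interval, the same one holds for every leaf.

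(b) A leaf that meets $\mathsf P$ meets $\mathsf I$, by (a). Suppose that it is disjoint from $\mathsf O$. Both of its future-directed congruences converge, so Lemma III.2 applies with $W=\mathsf O$ and $C=J^+[\sigma]$. Hence $J^+[\sigma]\cap\Sigma^+=\emptyset$. But the open set $I^+[\sigma]$ contains a point of $X$, and so it meets $\Sigma^+$. ∎

**Corollary III.4.** *Under the same assumptions:*

1. *The set of wedges met by $H$ is one of the seven in Eq. (1).*
2. *No leaf is contained in $J^+[X]\cup J^-[X]$.*
3. *$H$ cannot have one leaf in the closure of one wedge and another leaf in the closure of a different wedge.*
4. *If the spacetime, $X$, and the leaves are spherically symmetric, then $H\subset\mathsf O$ or $H\subset\mathsf I$.*

*Proof.* The first statement lists the sets allowed by (a) and (b). The second holds because every leaf meets $\mathsf I$ or $\mathsf O$. For the third, the two wedges would then have to be $\mathsf I$ and $\mathsf O$, but a leaf in $\overline{\mathsf O}$ forces $H\subset\mathsf O$. For the fourth, a symmetric leaf that meets $\mathsf I$ lies in $\mathsf I$. ∎

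The second statement eliminates all the trajectories in $I^\pm[X]$ listed in Sec. III A of Ref. [5]. The third covers the crossings considered in the proof given there. Indeed, if a compact cross section divides $H$ into parts lying in different wedges, then each part contains complete leaves. No assumption about $\chi(X)$ is needed.

## IV. Edge cases: screens that meet several wedges

We now realize every set in Eq. (1). The method is to magnify a small neighborhood of $X$, where the NEC reduces to a concavity condition and marginality reduces to a Poisson equation. We solve that limiting problem, correct the solution so that it is exact, and attach two AdS regions.

### A. A family of metrics

Let $\hat q$ be the unit round metric on $S^n$, with points $y$ and Laplacian $\Delta$. Let $\mathcal Q=[-L,L]^2$, with $L=100$ and coordinates $u,v$ increasing to the future. On $\mathcal Q\times S^n$ consider

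$$
g=-2\epsilon\,e^{-\epsilon\Lambda uv}\,du\,dv+e^{2\epsilon\Phi(u,v,y)/n}\,\hat q ,
\tag{8}
$$

where $\Lambda$ is a constant and $\epsilon>0$ is small. We take $X=\{u=v=0\}$ and $\Sigma=\{u+v=0\}$. The wedges are the quadrants

$$
\mathsf F:\ u,v>0,\qquad \mathsf P:\ u,v<0,\qquad \mathsf I:\ v<0<u,\qquad \mathsf O:\ u<0<v .
$$

Call a smooth function $\phi$ on $\mathcal Q$ *admissible* if

- (A1) $\phi_{uu}<0$ and $\phi_{vv}<0$;
- (A2) $\phi=\phi_u=\phi_v=0$ at the origin;
- (A3) $\phi(-s,s)\ge cs^2$ for some $c>0$.

These functions form a convex set, which contains

$$
Q_\lambda=-\lambda uv-\tfrac14(u^2+v^2),\qquad\lambda>\tfrac12 .
$$

We call $\Phi$ admissible if it is admissible at each $y$, with a common $c$. Then $X$ is extremal by (A2). By (A3), the metric on $\Sigma$ has the form

$$
dx^2+R(x,y)^2\hat q,\qquad R=1\text{ on }X,\quad R>1\text{ elsewhere}.
\tag{9}
$$

**Lemma IV.1.** *Let $\Phi$ be admissible and $\Lambda>\max|\Phi_{uv}|$. For small $\epsilon$, the metric (8) obeys the NEC strictly. A graph $u=a(y)$, $v=b(y)$ has null normals $k=\partial_v+O(\epsilon)$ and $\ell=\partial_u+O(\epsilon)$, with*

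$$
\theta_k/\epsilon=\Phi_v+\Delta a+O(\epsilon),\qquad
\theta_\ell/\epsilon=\Phi_u+\Delta b+O(\epsilon).
\tag{10}
$$

*The errors are smooth in $\epsilon$ down to $\epsilon=0$. The strict NEC and Eq. (10) persist if $\Phi$ is changed by $O(\epsilon)$ in $C^2$.*

*Proof.* Write $g=g^{(2)}+e^{2\psi}\hat q$ with $\psi=\epsilon\Phi/n$. Use indices $i,j$ for $(u,v)$ and $A,B$ for the sphere. The Ricci tensor is

$$
\begin{aligned}
R_{ij}&=R^{(2)}_{ij}-n(\nabla_i\nabla_j\psi+\psi_i\psi_j),\\
R_{iA}&=-(n-1)\,\partial_i\partial_A\psi,\\
R_{AB}&=\mathcal R_{AB}-e^{2\psi}\hat q_{AB}\,(\nabla^i\nabla_i\psi+n\,\psi^i\psi_i),
\end{aligned}
$$

where $\mathcal R_{AB}=(n-1)\hat q_{AB}+O(\epsilon)$ is the intrinsic Ricci tensor at fixed $(u,v)$. We have $R^{(2)}_{uv}=\epsilon\Lambda$ and $\nabla^i\nabla_i\psi=-2\Phi_{uv}/n+O(\epsilon)$.

Normalize a future-directed null vector by $\xi^u+\xi^v=1$. Then $\xi^u,\xi^v\ge0$ and $\hat q_{AB}\xi^A\xi^B=2\epsilon\xi^u\xi^v+O(\epsilon^2)$. Hence

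$$
\frac{R_{\xi\xi}}{\epsilon}=-(\xi^u)^2\Phi_{uu}-(\xi^v)^2\Phi_{vv}+2\xi^u\xi^v\Big[\Lambda+n-1-\big(1-\tfrac2n\big)\Phi_{uv}\Big]+O(\epsilon^{1/2}).
$$

The leading term has a positive lower bound, and the error is controlled by the $C^2$ norm of $\Phi$.

For the graph, set $k^v=1$ and $k^A=\epsilon\kappa^A$. After division by $\epsilon$, the conditions that $k$ be normal and null are smooth at $\epsilon=0$. There they have the nondegenerate solution $\kappa=\nabla a$, $k^u=0$. Thus $k=\partial_v+O(\epsilon)$ smoothly, and likewise for $\ell$. The area of the graph is

$$
\int_{S^n}\Big[1+\epsilon\big(\Phi(a,b,y)-\nabla a\cdot\nabla b\big)+O(\epsilon^2)\Big].
$$

Its first variations along $k$ and $\ell$ give Eq. (10). ∎

### B. Prescribing a leaf

Given $a$ and $b$, we seek an admissible $\Phi$ that makes the graph marginally trapped at leading order:

$$
\Phi_v(a,b,y)=-\Delta a,\qquad \Phi_u(a,b,y)<-\Delta b .
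\tag{11}
$$

These conditions are convex and involve no $y$-derivatives of $\Phi$. Solutions that are local in $y$ can therefore be joined by a partition of unity on $S^n$. A solution given near a closed subset of $S^n$ can be kept unchanged near that subset.

**Lemma IV.2.** *Let $(a,b)$ take values in the interior of $\mathcal Q$. Equation (11) has an admissible solution near any $y_0$ at which one of the following holds:*

(i) *$ab<0$;*

(ii) *$a,b\ge0$, not both zero, and $\Delta a>0$;*

(iii) *$a,b\le0$, not both zero, and $\Delta a,\Delta b<0$.*

*Proof.* Evaluate $a$ and $b$ at $y_0$. Put $q=-\Delta a$ and choose $p<-\Delta b$. We can arrange $p,q<0$ in case (ii) and $p,q>0$ in case (iii). We first find an admissible $\phi$ with gradient $(p,q)$ at $(a,b)$.

In case (i), let

$$
\phi_0=M+p(u-a)+q(v-b)-(u-a)^2-(v-b)^2,
$$

with $M$ so large that $\phi_0\ge2$ on $\mathcal Q$. Since $ab<0$, we can choose $\lambda$ with $Q_\lambda(a,b)>M+1$. Let $\rho$ be smooth and convex, with $\rho(t)=|t|$ for $|t|\ge1$, and set

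$$
\phi=\tfrac12\big[Q_\lambda+\phi_0-\rho(Q_\lambda-\phi_0)\big].
$$

This smoothed minimum obeys (A1), since $|\rho'|\le1$ and $\rho''\ge0$. It equals $Q_\lambda$ where $Q_\lambda\le1$ and is at least $1/2$ elsewhere, which gives (A2) and (A3). Near $(a,b)$ it equals $\phi_0$.

In case (ii), choose $m>0$ so small that $(p',q')=(p,q)-m\nabla Q_1(a,b)$ still has negative entries. Choose $a_0<a$ and $b_0<b$ with $a_0+b_0>0$. Take smooth convex functions $F_1,F_2\ge0$ that vanish for $u\le a_0$ and $v\le b_0$ respectively, with

$$
F_1(a)=F_2(b)=r,\qquad F_1'(a)=-p'/r,\qquad F_2'(b)=-q'/r .
$$

Such functions exist for small $r>0$. Then $\phi=mQ_1-F_1(u)F_2(v)$ obeys (A1), equals $mQ_1$ near $u+v=0$, and has the required gradient. Case (iii) follows under $(u,v)\to(-u,-v)$.

Finally, take a bump function on $\mathcal Q$ that vanishes near the origin and has nonzero $v$-derivative at $(a,b)$. Adding a small $y$-dependent multiple of it to $\phi$ solves Eq. (11) for all $y$ near $y_0$ and preserves admissibility. ∎

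We apply this to the following graphs. Here $z$ is the cosine of the polar angle, so that $\Delta z=-nz$.

| Wedges | $a$ | $b$ |
|---|---|---|
| $\mathsf O$ | $-1$ | $1$ |
| $\mathsf I$ | $1$ | $-1$ |
| $\mathsf I,\mathsf F$ | $2-z$ | $z-1$ |
| $\mathsf I,\mathsf O$ | $-\zeta$ | $2\zeta(1-\zeta)$ |
| $\mathsf I,\mathsf O$, and $\mathsf F$ or $\mathsf P$ or both | $-f+\delta\omega$ | $f+\delta\omega$ |

*First and second rows.* Case (i) applies everywhere.

*Third row.* Case (i) applies except at the pole $z=1$. Near the pole take $\Phi=Q_{\lambda(y)}$ with $\lambda=(nz-b/2)/a$. This solves the equality in Eq. (11). At the pole, $\lambda=n>1/2$ and $\Phi_u=-1/2<n=-\Delta b$.

*Fourth row.* Here $\zeta(z)$ has the sign of $z$ and obeys $|\zeta|<1/2$. Near the equator it is harmonic with nonzero gradient, which only requires solving an ordinary differential equation. Case (i) applies off the equator. Near the equator take $\Phi=Q_{1-\zeta}$, so that $\Phi_v=0=-\Delta a$ on the graph. On the equator, $\Phi_u=0<4|\nabla\zeta|^2=-\Delta b$.

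*Fifth row.* Here $f(z)$ obeys $|f|\le1$, has exactly two simple zeros $z=\pm1/2$, and is harmonic near them. The function $\omega(z)$ satisfies $\omega\Delta\omega>0$ at both zeros, and its sign at each is free. For small $\delta>0$, the set where $ab\ge0$ consists of thin bands $|f|\le\delta|\omega|$ about the zeros. On these bands, both $a+b$ and $\Delta a=\Delta b=\delta\Delta\omega$ have the sign of $\omega$, so case (ii) or (iii) applies. The graph meets $\mathsf I$ and $\mathsf O$. It meets $\mathsf F$ on a band where $\omega>0$ and $\mathsf P$ on a band where $\omega<0$. The choices of signs give the last three sets in Eq. (1).

### C. From a leaf to an exact screen

Since $\Phi_{vv}<0$, the equation $\Phi_v(u,V,y)=-\Delta a(y)$ defines a smooth function $V(u,y)$ for $u$ near $a(y)$, with $V(a,y)=b$. Let $H$ be the hypersurface $v=V(u,y)$, with leaves

$$
u=a(y)-\tau,\qquad |\tau|<\tau_0 .
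\tag{12}
$$

For small $\tau_0$, each leaf obeys Eq. (11).

The hypersurface $H$ meets exactly the wedges listed in the table. In the first, second, and fifth rows this holds because the graph avoids the closures of the other wedges. In the third row, the leaves near the pole have $v=z-1+2\lambda\tau$. They lie in $\mathsf I$ for $\tau<0$ and enter $\mathsf F$ for $\tau>0$. In the fourth row, $V=-2(1-\zeta)u$ near the equator. Thus $uv\le0$ on $H$, with equality only on $X$.

So far $\theta_k/\epsilon$ is only $O(\epsilon)$ on $H$, together with its derivatives. To make it vanish, replace

$$
\Phi\ \longrightarrow\ \Phi+(v-V)\,w .
\tag{13}
$$

This leaves the metric on $H$, and hence the normals of the leaves, unchanged. It alters only the transverse derivative of the metric there. As a result $\theta_k/\epsilon$ changes by $(1+O(\epsilon))\,w$, exactly linearly in $w$. There is thus a smooth $w=O(\epsilon)$ on $H$ for which $\theta_k=0$ on every leaf. We extend it independently of $v$ and multiply by a fixed cutoff supported near $H$, shrinking $\tau_0$ so that the cutoff equals one on $H$.

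The change (13) is $O(\epsilon)$ in $C^2$, so the NEC and $\theta_\ell<0$ survive by Lemma IV.1. Conditions (A2) and (A3) survive provided that $(v-V)w$ vanishes to second order on $X$. Except in the fourth row, this holds because we can take its support disjoint from $X$.

In the fourth row, we first adjust the foliation of the same hypersurface to

$$
u=(a-\tau)+c(\tau,\epsilon)\,(a-\tau)^2 .
$$

A leaf meets $X$ where $a=\tau$. On that locus its tangent planes do not depend on $c$. The value of $\theta_k/\epsilon$ there is constant by symmetry, and it is affine in $c$ with slope $2|\nabla a|^2+O(\epsilon)\ne0$. A smooth choice $c=O(\epsilon)$ therefore gives $\theta_k=0$ on $H\cap X$, and it changes Eq. (10) elsewhere only by $O(\epsilon)$. When we now apply Eq. (13), both $w$ and $v-V$ vanish on $X$, as required.

The resulting screen satisfies all four regularity conditions. The strict NEC gives $R_{kk}>0$. Equation (12) gives $\alpha=-1+O(\epsilon)<0$. Finally, a leaf on which $u+v=T(y)$ splits the slice

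$$
u+v=T(y)\,G(v-u),
$$

where $G$ equals one on $[-7,7]$, vanishes outside $[-30,30]$, and obeys $|TG'|\le1/2$. For small $\epsilon$ this slice is spacelike, and it agrees with $\Sigma$ outside a compact set. The leaves are therefore acausal, Cauchy-splitting, and homologous to $X$.

### D. Attaching asymptotic regions

It remains to extend $\Sigma$ to two AdS boundaries while preserving the NEC and Eq. (9). We leave the region $\mathcal D=\{|u|,|v|<L-1\}$, which contains $H$, untouched.

For each end, take a Schwarzschild-AdS black hole of horizon radius $2$, or a BTZ black hole if $D=3$. Keep one complete exterior. Keep also a neighborhood of the time-symmetric slice that extends a short way past the bifurcation surface into the second exterior. There the metric is

$$
-N(x)^2dT^2+dx^2+R(x)^2\hat q,
$$

with $x$ increasing toward the bifurcation surface. Choose $x_1$ in this stretch and replace $R$ by $R-\kappa$, where $\kappa=e^{-1/(x_1-x)}$ for $x<x_1$ and $\kappa=0$ otherwise. A null vector of unit energy at angle $\vartheta$ to the radial direction then has

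$$
R_{\xi\xi}=(n\cos^2\vartheta+\sin^2\vartheta)\,\frac{\kappa''}{R-\kappa}+O(\kappa+|\kappa'|).
$$

The NEC is therefore strict on a short interval below $x_1$, where also $R-\kappa>1$. We truncate the slice within this interval.

Overlap a part of this interval with a short interval at the end of $\Sigma$, outside $\mathcal D$. In Gaussian normal coordinates both metrics take the form $-dt^2+h_t$. Interpolate between the two families $h_t$ with a cutoff in $x$. This preserves Eq. (9).

Next multiply $h_t$ by $e^{-K(x)t^2}$, with $K\ge0$ supported in the overlap. At $t=0$ this changes only $\partial_t^2h_t$, and it adds $nK(\xi^t)^2$ to $R_{\xi\xi}$. For $K$ large enough on the interpolation region, the NEC is strict at $t=0$ throughout the overlap, and hence also for small $|t|$.

Form the union of $\mathcal D$, the two exteriors with their conformal boundaries, and a thin neighborhood of the extended slice $\Sigma$. Let $\mathcal M$ be the domain of dependence of $\Sigma$ in this union. It contains $\mathcal D$ and both exteriors.

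By Eq. (9), the projection $(x,y)\mapsto y$ from $\Sigma$ to $X$ does not increase area. Any surface separating the two ends projects onto all of $X$. Hence $X$ is an HRT surface, and we have proved the following.

**Theorem IV.3 (Sharpness).** *For each $D\ge3$ and each set in Eq. (1), there is a smooth, two-sided, asymptotically AdS spacetime obeying the NEC, with HRT surface $X\cong S^{D-2}$, that contains a regular homologous future holographic screen meeting exactly those wedges. For $\{\mathsf I,\mathsf F\}$, the screen has leaves lying wholly in $\mathsf I$ as well as leaves that enter $\mathsf F$.*

For even $D$ we have $\chi(X)=2$. The last five cases of Eq. (1) then satisfy the hypotheses of Theorem III.6 of Ref. [5] but not its conclusion. The case $\{\mathsf I,\mathsf F\}$ shows what that proof misses: the screen crosses $N_{+\ell}[X]$ only near one pole, so the intersection is not a complete cross section.

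## V. Application: timelike screens and the entanglement wedge

In AdS/CFT, $\mathsf O$ is the entanglement wedge of a boundary component $\mathcal B$, and no causal curve joins $\mathcal B$ to $\mathsf I$. Theorem III.3 therefore has the following immediate consequence.

**Corollary V.1.** *If one leaf of $H$ lies in $J^+[\mathcal B]$, then every leaf $\sigma$ and its outer wedge lie in the entanglement wedge of $\mathcal B$, and $X\subset I_W[\sigma]$.*

The hypothesis can be checked without locating $X$. The conclusion covers leaves on timelike or mixed-signature parts of the screen, which need not be stable or minimal in any sense.

This constrains coarse graining. Section IV of Ref. [5] considers a leaf $\sigma_0$ on a timelike part of a screen. It holds fixed the part of the screen beyond $\sigma_0$, where the leaves are larger, and places an extremal surface on a stationary light sheet $N_{+k}[\sigma_0]$. The authors find that this surface would have to be shielded from the screen, for instance by a singularity.

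Suppose that the retained leaves beyond $\sigma_0$ obey condition 1 and that one of them lies in $J^+[\mathcal B]$. In any completion that obeys the assumptions of Sec. II, the HRT surface lies in the inner wedge of each of these leaves. Taking a limit, as in the proof of Proposition VI.1 below, gives $X\subset\overline{I_W[\sigma_0]}$. This step does not need condition 1 on $\sigma_0$ itself. Since $N_{+k}[\sigma_0]\setminus\sigma_0$ lies outside this closed wedge, the proposed extremal surface cannot be the HRT surface, with or without a singularity.

## VI. Discussion

### A. Relation to other works

The problem, and the strategy of closing a loop of area inequalities, come from Ref. [5]. Moving surfaces along light sheets to a maximin slice, and cutting and pasting them there, is due to Wall [8].

The set $\Omega$ in the proof of Theorem III.3(a) is a slice of $I_W[\sigma]\cap I_W[X]$. Intersections and unions of wedges are used in a similar way to study generalized entanglement wedges [13–15]; see in particular Theorem 47 of Ref. [15]. In those works, and in the study of minimar and outer-minimal surfaces [3,16], a surface is related to the entanglement wedge through an area minimality condition imposed on it. A general leaf satisfies no such condition. Theorem III.3 replaces it with the causal condition that one leaf of the screen avoid $\mathsf I$.

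Other restrictions on the location of marginally trapped surfaces include those of Ashtekar and Galloway relative to dynamical horizons [17], of Grado-White and Marolf for boundary-anchored leaves [18], and of Engelhardt and Folkestad relative to event horizons [19].

Our examples also have precedents. Bengtsson and Senovilla showed that nonspherical marginally trapped tubes can weave through a spherical apparent horizon [20]. Exotic marginally outer trapped surfaces have been found numerically on Kruskal slices [21], with no sign imposed on $\theta_\ell$. Theorem IV.3 differs in controlling the HRT property, both expansions, and the regularity of the screen together.

### B. Other extremal surfaces

Reference [5] found only a weak constraint from extremal surfaces that are not minimal. One part of sequestration in fact holds for all of them.

**Proposition VI.1.** *If an extremal surface $Y$ lies in the inner wedge of one leaf of $H$, then it lies in the inner wedge of every leaf.*

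*Proof.* Let $\mathcal T$ be the set of $\tau$ with $Y\subset I_W[\sigma(\tau)]$. Fix $\tau_*$ and a spacelike Cauchy slice $S$ split by $\sigma(\tau_*)$. For $\tau$ near $\tau_*$, we can deform $S$ within any given neighborhood of $\sigma(\tau_*)$ to a spacelike Cauchy slice split by $\sigma(\tau)$.

If $\tau_*\in\mathcal T$, choose this neighborhood disjoint from $J^+[Y]\cup J^-[Y]$. Then $\tau\in\mathcal T$ for nearby $\tau$, so $\mathcal T$ is open.

Now let $\tau_*$ be a limit point of $\mathcal T$. If $Y$ met $U[\sigma(\tau_*)]$, one of its points would equal, or be timelike separated from, some $r\in S^+$. Choosing the neighborhood to avoid $r$, we would find that $Y$ meets $U[\sigma(\tau)]$ for all nearby $\tau$, a contradiction. Hence $Y\subset\overline{I_W[\sigma(\tau_*)]}$, and Lemma III.1 gives $\tau_*\in\mathcal T$. So $\mathcal T$ is also closed. ∎

### C. Matter models and semiclassical generalizations

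Theorem IV.3 shows that the list (1) cannot be shortened using the NEC alone. Our examples are segments of screens, in spacetimes that are not claimed to be inextendible or to solve the equations of a particular matter model. The list may be shorter for specific matter.

For Q-screens [22], one would replace area by generalized entropy and focusing by quantum focusing. The ray-by-ray comparison in Eq. (6) would then have to be replaced by an argument based on strong subadditivity. We have not proved such an extension.
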